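\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\kdm}{\textsf{$k$-DM}}
\newcommand{\mwm}{\textsf{MWM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bphi}{\bar\phi}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Semi-Streaming Approximation of\\ Weighted $k$-Disjoint Matchings}
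\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic single-pass $\frac{1}{2+\eps}$-approximation algorithm for the maximum
weight $k$-disjoint matching (\kdm{}) problem, for every $k$. It runs in polynomial time, allows
parallel edges, and uses $O(nk)$ words for constant $\eps$, regardless of the range of the weights.
The previous algorithms, due to Ferdous, Samineni, Pothen, Halappanavar and Krishnamoorthy, have
ratios $\frac{1}{3+\eps}$ and $\frac{1}{2+\eps}(1-\frac{1}{k+1})$, the latter for simple graphs, and
store $O(nk\log n)$ edges. For unit weights our ratio is exactly $\frac12$.

We also prove that $\frac12$ is the right constant, even though the memory allowed grows with $k$.
Any constant ratio above $\frac12$ requires $nk\cdot(n/k)^{\Omega(1/\log\log(n/k))}$ bits, already on
unweighted simple bipartite graphs. This rules out semi-streaming algorithms for all
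$k\le n/2^{(\log\log n)^2}$. The lower bound uses the blueprints that Assadi, Jiang and Xiang
constructed to settle the case $k=1$.
\end{abstract}

\section{Introduction}

In the \textsf{$k$-Disjoint Matching} (\kdm{}) problem we are given a graph with positive edge
weights and an integer $k\ge1$. We must choose $k$ matchings, no two of which share an edge, of
largest total weight. The case $k=1$ is \textsf{Maximum Weight Matching} (\mwm{}), and the problem
is APX-hard for $k\ge2$~\cite{FOW02,HHST22}. It models, for example, the assignment of heavy traffic
demands to $k$ optical switches in a data center~\cite{HHST22}.

Ferdous et al.~\cite{FSPHK} introduced \kdm{} to the single-pass semi-streaming model, in which an
algorithm has $O(nk\polylog n)$ bits of memory. They gave a primal-dual algorithm with ratio
$\frac1{3+\eps}$, and an algorithm based on $b$-matching and edge coloring with ratio
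$\frac1{2+\eps}(1-\frac1{k+1})$. Both use $O(nk\log^2n)$ bits, and to our knowledge neither bound has
been improved. For $k=2$ both ratios are about $\frac13$. In multigraphs they are about $\frac13$ for
large $k$ too, since coloring a $k$-matching may then take $\lfloor 3k/2\rfloor$ colors. Ferdous et
al.\ close by asking whether their primal-dual guarantee can be raised to $\frac1{2+\eps}$, the
ratio known for \mwm{}~\cite{PS19}.

\paragraph{Algorithmic Contributions}
We give a primal-dual algorithm with ratio $\frac1{2+\eps}$ for every $k$, in simple graphs and in
multigraphs (Theorem~\ref{thm:alg}). It uses $O(nk\,\eps^{-1}\log(2/\eps))$ words. For constant $\eps$
and polynomially bounded weights this is $O(nk\log n)$ bits, a logarithmic factor less than before,
and its running time is then $O(m+nk^2\log n)$. For unit weights it attains ratio $\frac12$ with at
most $5nk/2$ stored edges (Corollary~\ref{cor:unit}).

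The algorithm maintains $5k$ local-ratio stacks and eventually unwinds only $k$ of them. The main
observation is that any matching can be placed on top of a stack before it is unwound, and that its
reduced weight is then collected \emph{in full}. We take these top matchings from the stacks that are
not unwound. They pay for the edge variables of the dual, which are what separates $\frac13$ from
$\frac12$ in the earlier analysis.

\paragraph{A Matching Lower Bound}
Assadi, Jiang and Xiang~\cite{AJX1,AJX2} recently proved that no single-pass semi-streaming algorithm
for maximum matching has a constant ratio above $\frac12$. Replacing each edge by $K_{k,k}$ carries
their theorem over to \kdm{} for small $k$. That reduction loses a factor $k^2$ in the space bound,
and gives nothing when $k$ is a power of $n$. We prove a bound that scales with $k$: beating
$\frac12$ by a constant takes $nk\cdot(n/k)^{\Omega(1/\log\log(n/k))}$ bits
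(Theorem~\ref{thm:lower}). Hence $\frac12$ is the optimal constant on simple graphs for all
$k\le n/2^{(\log\log n)^2}$. Some restriction on $k$ is necessary, since for $k\ge n/\polylog n$ the
whole graph fits in memory. For multigraphs whose edges carry identifiers, $\frac12$ is optimal for
all $k\le\mathrm{poly}(n)$.

\section{Preliminaries}

\paragraph{Notation}
The input is a loopless multigraph $G=(V,E,w)$ with $w\colon E\to\mathbb{R}_{>0}$, $n=|V|$ and
$m=|E|$. The ratio of the largest to the smallest weight is $W=w_{\max}/w_{\min}$. We write
$[t]=\{1,\dots,t\}$, $a^+=\max\{a,0\}$, and $f(F)=\sum_{e\in F}f(e)$ for a function $f$ on edges.
Two edges are \emph{adjacent} if they have a common endpoint. Logarithms are binary unless a base is
shown.

\paragraph{$k$-Matchings and $k$-Disjoint Matchings}
A \emph{$k$-matching} is a set of edges with at most $k$ edges at each vertex. A \emph{$k$-disjoint
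matching} is a tuple $\calM=(M_1,\dots,M_k)$ of pairwise edge-disjoint matchings. We identify it with
its union, which is a $k$-matching, and write $\OPT$ for the largest possible $w(\calM)$. In a
bipartite multigraph every $k$-matching splits into $k$ matchings, by K\H{o}nig's theorem. The dual
of the standard LP relaxation of \kdm{}~\cite{FSPHK} has nonnegative variables $y(i,v)$ and $z(e)$,
and constraints
\begin{equation}\label{eq:dual}
 y(i,u)+y(i,v)+z(e)\ \ge\ w(e)\qquad\text{for all } e=(u,v)\in E,\ i\in[k].
\end{equation}

\paragraph{Semi-Streaming Model}
The edges arrive once, in adversarial order, and the solution is reported after the last one. In a
multigraph each edge carries an identifier, by which it is reported. A \emph{word} holds a vertex, an
identifier, or a number of the size of a weight or a sum of weights. If the weights are integers, and
they and $k$ are polynomially bounded in $n$, a word has $O(\log n)$ bits. An algorithm is
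\emph{semi-streaming} if it uses $O(nk\polylog n)$ bits on such inputs.

\section{Related Work}

\paragraph{Offline Approximation Algorithms}
Feige, Ofek and Wieder~\cite{FOW02} studied unweighted \kdm{} and showed that repeatedly removing a
maximum matching has ratio $1-(1-\frac1k)^k$. Hanauer et al.~\cite{HHST22} studied this and other
approaches with weights. We apply it to the stored edges, with the following result as a subroutine.

\begin{proposition}[Duan and Pettie~\cite{DP14}]\label{prop:dp}
For every fixed $\alpha<1$, an $\alpha$-approximate maximum weight matching in a general graph can be
found deterministically in linear time, and hence in linear space.
\end{proposition}

\noindent It applies to multigraphs after keeping the heaviest edge between each pair of vertices.

\paragraph{Matchings in the Semi-Streaming Model}
Paz and Schwartzman~\cite{PS19} obtained ratio $\frac1{2+\eps}$ for \mwm{} with one local-ratio stack.
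Ghaffari and Wajc~\cite{GW19} gave a primal-dual analysis, and reduced the space to $O(n)$ words by
evicting old edges. Huang and Sellier~\cite{HS21} obtained the same ratio for $b$-matching by keeping
several potentials at each vertex and charging a new edge to the smallest. Our streaming phase borrows
from all three papers, and takes the use of parallel stacks from~\cite{FSPHK}.

Lower bounds for matching~\cite{GKK12,Kap21,AJX1,AJX2} rest on Ruzsa--Szemer\'edi graphs of the kind
built by Fischer et al.~\cite{FLNRRS02}. The framework of~\cite{AJX1} turns a finite object, called a
blueprint, into a hard instance, and~\cite{AJX2} constructs optimal blueprints.

\paragraph{Edge Colorings and Unweighted \kdm{}}
A simple graph of maximum degree $k$ can be edge colored with $k+1$ colors~\cite{Viz64}, and a
multigraph with $\lfloor3k/2\rfloor$ colors~\cite{Sha49}. Both bounds are tight, which limits the
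approach of coloring a given $k$-matching. On unit weights, the primal-dual algorithm of~\cite{FSPHK}
is First-Fit edge coloring with $k$ colors. Favrholdt and Nielsen~\cite{FN03} showed that the ratio of
First-Fit can be below $0.49$, so reaching $\frac12$ requires a change in the algorithm and not only
in its analysis.

\section{A Primal-Dual Approach with Spare Stacks}

We first describe the idea. A local-ratio stack keeps a potential at each vertex, and unwinding it
yields a matching of weight at least half the total potential. We run $B=5k$ stacks and use the
\emph{average} potential of a vertex as its dual variable. Then $k$ random stacks pay for half of the
vertex part of the dual. Discarded edges are covered by the vertex variables, but a stored edge $e$
may have an uncovered part $z(e)$. Since these edges are in memory, we can find a $k$-disjoint
matching $(A_1,\dots,A_k)$ that collects $\frac58$ of the best possible $z$-weight. We put each $A_i$
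on top of one of the chosen stacks. To keep the matchings disjoint we drop every edge of $A_i$ whose
own stack was chosen, which loses one fifth of the $z$-weight. As $\frac45\cdot\frac58=\frac12$, this
pays for half of the edge part as well.

The details are in Algorithm~\ref{alg:main}. For $c\in[B]$, stack $\calS(c)$ has potentials
$\phi(c,v)$. For a vertex $v$ and an edge $e=(u,v)$ we write
\[
 \bphi(v)=\frac1B\sum_{c\in[B]}\phi(c,v),\qquad
 \phi(c,e)=\phi(c,u)+\phi(c,v),\qquad
 \bphi(e)=\bphi(u)+\bphi(v).
\]
An edge that is pushed receives a \emph{home stack} $h(e)$ and a \emph{gain} $g(e)$. Evicting an edge
does not change any potential. At the end of the stream, $H_c$ is the set of edges in $\calS(c)$ and
$H=\bigcup_cH_c$. From then on $\phi$ and $\bphi$ denote the final values.

To choose the stacks, we partition $[B]$ into groups $\Gamma_1,\dots,\Gamma_k$ of five. A
\emph{selection} consists of a shift $s\in\Z_k$ and one representative $\sigma_j\in\Gamma_j$ for each
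$j$. It assigns to the $i$th matching the stack $c_i=\sigma_{i+s}$, with indices modulo $k$. The
stacks $c_1,\dots,c_k$ are distinct. Given $A_1,\dots,A_k$, put
\begin{equation}\label{eq:top}
 A_i'=\bigl\{e\in A_i:\ h(e)\notin\{c_1,\dots,c_k\}\text{ and } w(e)>\phi(c_i,e)\bigr\},
\end{equation}
and define the \emph{score} of the selection as
\begin{equation}\label{eq:score}
 \Psi=\sum_{i\in[k]}\Bigl(g(H_{c_i})+\sum_{e\in A_i'}\bigl(w(e)-\phi(c_i,e)\bigr)\Bigr).
\end{equation}
We write $\E[\Psi]$ for the mean score over all selections. Lemma~\ref{lem:resources} shows how to
find a selection with at least this score.

\begin{algorithm}[t]
\caption{Semi-streaming \kdm{} with spare stacks}\label{alg:main}
\textbf{Input:} A stream of edges $E$, an integer $k\ge1$, and $\eps\in(0,1]$\\
\textbf{Output:} A $\frac1{2+\eps}$-approximate $k$-disjoint matching
\begin{algorithmic}[1]
\Statex \textit{Initialization}
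\State $B\gets5k$; \ $\theta\gets\eps/4$; \ $\eta\gets\eps/40$; \
       $\beta\gets\lceil\log_{1+\theta}(1/\eta)\rceil$
\State set all $\phi(c,v)$ to $0$ and make all stacks empty
\Statex \textit{Streaming Phase}
\For{$e=(u,v)\in E$}
  \If{$w(e)\le(1+\theta)\bphi(e)$} discard $e$
  \Else
    \State let $c\in[B]$ minimize $\phi(c,e)$; \ $h(e)\gets c$; \ $g(e)\gets w(e)-\phi(c,e)$
    \State add $g(e)$ to $\phi(c,u)$ and to $\phi(c,v)$, and push $e$ on $\calS(c)$
    \For{$x\in\{u,v\}$}
      \If{$\calS(c)$ has more than $\beta$ edges at $x$} evict the oldest of them
      \EndIf
    \EndFor
  \EndIf
\EndFor
\Statex \textit{Post-Processing}
\State $z(e)\gets\bigl(w(e)-(1+\theta)\bphi(e)\bigr)^+$ for all $e\in H$
\For{$i=1,\dots,k$}
  \State $A_i\gets$ a $0.99$-approximate maximum $z$-weight matching in
         $H\setminus(A_1\cup\dots\cup A_{i-1})$
\EndFor
\State find a selection with $\Psi\ge\E[\Psi]$
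\For{$i=1,\dots,k$}
  \State $M_i\gets A_i'$, as defined in \eqref{eq:top}
  \State pop the edges of $\calS(c_i)$, adding each to $M_i$ if it is adjacent to no edge of $M_i$
\EndFor
\State \Return $\calM=(M_1,\dots,M_k)$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the Algorithm}

The output is feasible. Each $M_i$ is a matching contained in $A_i'\cup H_{c_i}$. The sets $A_i'$ are
pairwise disjoint, so are the sets $H_{c_i}$, and by \eqref{eq:top} no $A_i'$ meets any $H_{c_j}$.

Let $\Phi=\sum_v\bphi(v)$. We compare both $\OPT$ and $w(\calM)$ with $k\Phi$ and with the largest
$z$-weight $Z^*$ of a $k$-disjoint matching in $H$. Here $z(e)=(w(e)-(1+\theta)\bphi(e))^+$ for
every $e\in E$, although the algorithm computes it only on $H$.

\subsubsection{Dual Feasibility}

The values $y(i,v)=(1+\theta)\bphi(v)$ and $z(e)$ satisfy \eqref{eq:dual} by definition. We must show
that the edges outside $H$ contribute little to the dual.

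\begin{observation}\label{obs:push}
Potentials never decrease, and discarded edges have $z(e)=0$. If $e$ is pushed, then
\begin{enumerate}
\item[(a)] $g(e)>0$, and the push multiplies the potential $\phi(h(e),x)$ of each endpoint $x$ by at
least $1+\theta$;
\item[(b)] $z(e)\le g(e)$;
\item[(c)] $\phi(h(e),e)\ge w(e)$ at the end of the stream.
\end{enumerate}
\end{observation}

\begin{proof}
Let $a$ be the value of $\phi(h(e),e)$ just before the push. Since $h(e)$ is a minimizer, $a$ is at
most the value of $\bphi(e)$ at that time. Thus $w(e)>(1+\theta)a$ and $g(e)=w(e)-a>\theta a$. This
proves (a) and monotonicity. By monotonicity, a discarded edge still has
$w(e)\le(1+\theta)\bphi(e)$ at the end. Also $a$ is at most the final $\bphi(e)$, which gives (b).
After the push, $\phi(h(e),e)=a+2g(e)\ge w(e)$, which gives (c).
\end{proof}

\begin{lemma}\label{lem:evict}
The set $D$ of evicted edges has $g(D)\le\eta B\Phi$. Moreover,
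$\sum_{c}g(H_c)\ge(\frac12-\eta)B\Phi$.
\end{lemma}

\begin{proof}
At all times, $\phi(c,v)$ is the total gain of the edges at $v$ pushed on $\calS(c)$ so far. An edge
evicted from $\calS(c)$ on account of $v$ is followed by at least $\beta$ pushes at $v$ on
$\calS(c)$. The total gain of such edges is therefore at most the value of $\phi(c,v)$ before its last
$\beta$ increases. By Observation~\ref{obs:push}(a), that value is at most
$(1+\theta)^{-\beta}\phi(c,v)\le\eta\,\phi(c,v)$. Summing over $c$ and $v$ gives the first claim. Each
gain is added to two potentials, so all gains sum to $B\Phi/2$, and the second claim follows.
\end{proof}

\begin{lemma}\label{lem:dual}
Every $k$-matching $F$ in $G$ satisfies $w(F)\le(1+\theta+5\eta)k\Phi+z(F\cap H)$. In particular,
$\OPT\le(1+\theta+5\eta)k\Phi+Z^*$.
\end{lemma}

\begin{proof}
Sum $w(e)\le(1+\theta)\bphi(e)+z(e)$ over $e\in F$. Each vertex occurs at most $k$ times, so
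$w(F)\le(1+\theta)k\Phi+z(F)$. By Observation~\ref{obs:push} and Lemma~\ref{lem:evict},
$z(F\setminus H)\le g(D)\le5\eta k\Phi$.
\end{proof}

\subsubsection{Approximation Ratio}

The next lemma shows that unwinding a stack underneath a given matching loses none of the stack's
gain.

\begin{lemma}\label{lem:extend}
Let $A$ be a matching disjoint from $H_c$. Let $M$ be obtained from $A$ by popping $\calS(c)$ and
adding each edge that is adjacent to no edge taken so far. Then
\[
 w(M)\ \ge\ g(H_c)+\sum_{e\in A}\bigl(w(e)-\phi(c,e)\bigr).
\]
Consequently, the output of Algorithm~\ref{alg:main} satisfies $w(\calM)\ge\Psi$.
\end{lemma}

\begin{proof}
For $e\in A$, let $N(e)$ be the set of edges of $H_c$ adjacent to $e$. Then $\phi(c,e)\ge g(N(e))$.
For $e\in M\setminus A$, let $N(e)$ consist of $e$ and the adjacent edges of $H_c$ that were pushed
before $e$. The weight $w(e)$ equals $g(e)$ plus the value of $\phi(c,e)$ just before $e$ was pushed,
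so $w(e)\ge g(N(e))$.

Every edge of $H_c$ is either added to $M$, or blocked by an edge of $A$, or blocked by an edge of
$M\setminus A$ that was pushed later. Hence the sets $N(e)$, $e\in M$, cover $H_c$. Gains are
positive, so
\[
 w(M)-\sum_{e\in A}\bigl(w(e)-\phi(c,e)\bigr)
 =\sum_{e\in A}\phi(c,e)+\sum_{e\in M\setminus A}w(e)
 \ge\sum_{e\in M}g(N(e))\ge g(H_c).
\]
For the last claim, apply this to $A_i'$ and $c_i$, and sum over $i$.
\end{proof}

\begin{lemma}\label{lem:top}
The matchings $A_1,\dots,A_k$ satisfy $\sum_iz(A_i)\ge\frac58Z^*$.
\end{lemma}

\begin{proof}
This is the usual maximum coverage argument. Let $a_i=z(A_1)+\dots+z(A_i)$, with $a_0=0$. Deleting
$A_1,\dots,A_{i-1}$ from a solution of $z$-weight $Z^*$ leaves $k$ matchings of total $z$-weight at
least $Z^*-a_{i-1}$. Hence $z(A_i)\ge0.99(Z^*-a_{i-1})/k$. By induction,
$Z^*-a_k\le(1-0.99/k)^kZ^*\le\exp(-0.99)Z^*\le\frac38Z^*$.
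\end{proof}

\begin{lemma}\label{lem:score}
$\E[\Psi]\ge(\frac12-\eta)k\Phi+\frac45\sum_iz(A_i)$.
\end{lemma}

\begin{proof}
In a uniformly random selection, $s,\sigma_1,\dots,\sigma_k$ are independent and uniform. Each $c_i$
is then uniform in $[B]$. By Lemma~\ref{lem:evict},
\[
 \E\Bigl[\sum_ig(H_{c_i})\Bigr]=\frac kB\sum_cg(H_c)\ge\Bigl(\frac12-\eta\Bigr)k\Phi .
\]
Now fix $e\in A_i$ and a stack $c\ne h(e)$, and condition on $c_i=c$. If $h(e)$ lies in the group of
$c$, it is not selected. Otherwise it is selected with probability $\frac15$. So with probability at
least $\frac{4}{5B}$ we have $c_i=c$ and $h(e)\notin\{c_1,\dots,c_k\}$. In that case $e$ contributes
$(w(e)-\phi(c,e))^+$ to \eqref{eq:score}, and its contribution is never negative. For $c=h(e)$ we have
$(w(e)-\phi(c,e))^+=0$ by Observation~\ref{obs:push}(c). The expected contribution of $e$ is therefore
at least
\[
 \frac4{5B}\sum_{c\in[B]}\bigl(w(e)-\phi(c,e)\bigr)^+
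 \ \ge\ \frac45\bigl(w(e)-\bphi(e)\bigr)^+\ \ge\ \frac45\,z(e). \qedhere
\]
\end{proof}

\subsubsection{Time and Space Complexity}

\begin{lemma}\label{lem:resources}
Algorithm~\ref{alg:main} can be implemented deterministically in $O(nk\,\eps^{-1}\log(2/\eps))$ words
and $O(m+nk^2\eps^{-1}\log(2W/\eps))$ time.
\end{lemma}

\begin{proof}
There are $Bn$ potentials and at most $Bn\beta/2$ stored edges, and $\beta=O(\eps^{-1}\log(2/\eps))$.
We keep each stack, and its edges at each vertex, in doubly linked lists, so an eviction takes
constant time. We also keep the sums $B\bphi(v)$. A discarded edge then takes $O(1)$ time, and a
pushed edge takes $O(k)$.

The first push at $v$ on $\calS(c)$ has gain at least
$\frac{\theta}{1+\theta}w_{\min}\ge\theta w_{\min}/2$. After a push of $e=(u,v)$, the potential
$\phi(c,v)$ equals $w(e)$ minus the old value of $\phi(c,u)$, so it never exceeds $w_{\max}$. By
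Observation~\ref{obs:push}(a), there are at most $1+\log_{1+\theta}(2W/\theta)$ pushes for each pair
$(c,v)$. This gives the time bound for the streaming phase.

By Proposition~\ref{prop:dp}, the matchings $A_i$ take $O(nk^2\beta)$ time and $O(nk\beta)$ words in
total. We find the selection by conditional expectations, after computing each $g(H_c)$. The score is
a sum of $O(nk)$ terms, one for each $i$ and one for each edge of $\bigcup_iA_i$. Once $s$ is fixed,
each term depends on at most two of the $\sigma_j$. So the mean score, given $s$ and any subset of the
$\sigma_j$, can be computed in $O(nk)$ time. We fix the best $s$, and then the best value of each
$\sigma_j$ in turn. This takes $6k$ evaluations and never lowers the conditional mean.
\end{proof}

\begin{theorem}\label{thm:alg}
For every $k\ge1$ and $\eps\in(0,1]$, Algorithm~\ref{alg:main} is a deterministic single-pass
$\frac1{2+\eps}$-approximation algorithm for \kdm{} on weighted multigraphs. It uses
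$O(nk\,\eps^{-1}\log(2/\eps))$ words and $O(m+nk^2\eps^{-1}\log(2W/\eps))$ time.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:extend}, \ref{lem:top} and~\ref{lem:score} give
$w(\calM)\ge(\frac12-\eta)k\Phi+\frac12Z^*$. Since $\eps\le1$,
\[
 (2+\eps)\Bigl(\frac12-\frac\eps{40}\Bigr)\ge1+\frac{17\eps}{40}\ge1+\frac{3\eps}8=1+\theta+5\eta .
\]
Thus $(2+\eps)w(\calM)\ge(1+\theta+5\eta)k\Phi+Z^*\ge\OPT$ by Lemma~\ref{lem:dual}. The resource
bounds are Lemma~\ref{lem:resources}.
\end{proof}

\begin{corollary}\label{cor:unit}
For unit weights there is a deterministic single-pass polynomial-time $\frac12$-approximation
algorithm for \kdm{} that stores at most $5nk/2$ edges.
\end{corollary}

\begin{proof}
Run Algorithm~\ref{alg:main} with $\theta=0$ and no evictions. The potentials are integers, and an
edge is pushed on $\calS(c)$ only if $\phi(c,e)<1$. So each stack is a matching. Since $D=\emptyset$,
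Lemmas~\ref{lem:evict}--\ref{lem:score} hold with $\theta=\eta=0$, and they give
$2w(\calM)\ge k\Phi+Z^*\ge\OPT$.
\end{proof}

\begin{remark}
The same ratio can be attained against the heaviest $k$-matching, which is the benchmark of the second
algorithm of~\cite{FSPHK}. Take a maximum $z$-weight $k$-matching in $H$, color it with
$\lfloor3k/2\rfloor$ colors~\cite{Sha49}, and let $A_1,\dots,A_k$ be the $z$-heaviest classes. They
retain a fraction $\frac23>\frac58$ of its $z$-weight. This replaces Lemma~\ref{lem:top}, and
Lemma~\ref{lem:dual} already applies to all $k$-matchings.
\end{remark}

\section{A Blueprint-Based Lower Bound}

We expand a blueprint into a base graph along the lines of~\cite{AJX1}. We then replace each base edge
by a random $k$-regular graph that encodes $\Theta(k^2)$ bits, and show that the algorithm retains few
of the bits that turn out to matter. The only result we take as a black box is
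Proposition~\ref{prop:blueprint}. For a tuple $x$ we write $x_{<p}=(x_1,\dots,x_{p-1})$, and $\circ$
denotes concatenation.

\begin{definition}[\cite{AJX1,AJX2}]
A \emph{proper blueprint} with parameters $P,C$ is a matching $\calB=\calB_1\sqcup\dots\sqcup\calB_P$
between a left and a right copy of $[C]^P$ with the following property. For every $p\in[P]$, every
$(x,y)\in\calB_p$ and every $\zeta\in[C]^{P-p+1}$, the left vertex $x_{<p}\circ\zeta$ or the right
vertex $y_{<p}\circ\zeta$ is unmatched in $\calB$. The \emph{value} of the blueprint is
$\nu=|\calB|/C^P$.
\end{definition}

\begin{proposition}[{Assadi, Jiang and Xiang~\cite[Theorem 3]{AJX2}}]\label{prop:blueprint}
There is a sequence of proper blueprints whose values tend to $\frac23$.
\end{proposition}

Fix $\delta\in(0,\frac12)$. By Proposition~\ref{prop:blueprint} we can fix a proper blueprint with
\begin{equation}\label{eq:value}
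 2-2\nu\le\Bigl(\frac12+\frac\delta2\Bigr)(2-\nu).
\end{equation}
Put $\gamma=\delta/(8P)$. The quantities $P$, $C$, $\nu$, $\gamma$, and all implied constants in this
section, depend only on $\delta$.

\subsection{The Hard Instances}

We need many labelings of one set, each of which can be shifted without disturbing the others. The
following is a cyclic version of the extended Ruzsa--Szemer\'edi graphs of~\cite{AJX1}, whose method
goes back to~\cite{FLNRRS02,GKK12}.

\begin{lemma}\label{lem:labels}
Let $d\ge2/\gamma$, $X=\Z_{Cd}^{\,d}$ and $t=\lfloor\exp(\gamma^2d/(16C^2))\rfloor$. For $j\in[t]$ there
are a vector $u_j\in X$, a labeling $\chi_j\colon X\to[C]$ and a set $\partial_j\subseteq X$ such that:
\begin{enumerate}
\item[(a)] each label is taken by $|X|/C$ points, and $|\partial_j|\le\gamma|X|$;
\item[(b)] if $\chi_j(v)=a$ and $b\in[C]$, then $\chi_j(v+(b-a)u_j)=b$;
\item[(c)] if $i\ne j$, $\lambda$ is an integer with $|\lambda|<C$, and neither $v$ nor
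$v+\lambda u_i$ lies in $\partial_j$, then $\chi_j(v+\lambda u_i)=\chi_j(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $u_1,\dots,u_t$ independently and uniformly from $\{-1,1\}^d$. By Hoeffding's inequality, a given
pair has $|\langle u_i,u_j\rangle|>\gamma d/(2C)$ with probability at most
$2\exp(-\gamma^2d/(8C^2))$. There are fewer than $t^2/2$ pairs, so we can fix vectors for which no
pair does.

For $v\in X$ write $\langle u_j,v\rangle\bmod Cd=(a-1)d+\rho$ with $a\in[C]$ and $0\le\rho<d$. Set
$\chi_j(v)=a$, and put $v$ in $\partial_j$ if $\rho<\gamma d/2$. For uniform $v$ the inner product is
uniform modulo $Cd$, and $\lceil\gamma d/2\rceil\le\gamma d$. This gives (a). Part (b) follows from
$\langle u_j,u_j\rangle=d$. In (c) the two inner products with $u_j$ differ, modulo $Cd$, by an integer
of absolute value at most $\gamma d/2$. Order the two points so that this integer is nonnegative. If
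their labels differ, adding it passes a multiple of $d$, so the second point has $\rho<\gamma d/2$ and
lies in $\partial_j$.
\end{proof}

\paragraph{The Base Graph}
Take a left and a right copy of $X^P$, each of size $N=(Cd)^{dP}$. For $j\in[t]^P$, give
$v=(v_1,\dots,v_P)$ the label $\chi_j(v)=(\chi_{j_1}(v_1),\dots,\chi_{j_P}(v_P))$. For
$(x,y)\in\calB$ define the set of left-right pairs
\[
 Q_j(x,y)=\bigl\{(v,v'):\ \chi_j(v)=x,\ \ v'_q=v_q+(y_q-x_q)u_{j_q}\text{ for all }q\in[P]\bigr\}.
\]
By Lemma~\ref{lem:labels}(a,b), this is a perfect matching between the $N/C^P$ left vertices with
$\chi_j$-label $x$ and the right vertices with $\chi_j$-label $y$.

Draw $J\in[t]^P$ uniformly. For $p\in[P]$, let $Q_p$ be the union of the sets $Q_j(x,y)$ over all
$(x,y)\in\calB_p$ and all $j$ with $j_{<p}=J_{<p}$. The \emph{witness} of a pair in $Q_p$ is the
lexicographically first such triple $(x,y,j)$ that produces it. Both $Q_p$ and the witnesses depend
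only on $J_{<p}$. A pair in $Q_p$ is \emph{exposed} if its witness has $j_q=J_q$ for some $q\ge p$.
Given $J_{<p}$, each pair in $Q_p$ is exposed with probability at most $P/t$.

Call a left or right vertex \emph{free} if its $\chi_J$-label is unmatched on its side of $\calB$.
There are $2(1-\nu)N$ free vertices. We give each of the $2N$ vertices a private new partner on the
opposite side, and let $Q_{P+1}$ join each free vertex to its partner. The base graph thus has $4N$
vertices.

\paragraph{The Stream}
Replace each base vertex $v$ by the $K=2Pk$ copies $\{v\}\times\Z_{Pk}\times\{0,1\}$. The stream has
$P+1$ phases. In phase $p\le P$ there is a \emph{switch} for every $(v,v')\in Q_p$, every
$a\in\Z_{Pk}$, and every integer $i$ with $(p-1)k<i\le pk$. The switch draws an independent uniform
bit $\xi$ and contributes the two edges
\[
 (v,a,b)\ \text{---}\ (v',a+i,b\oplus\xi),\qquad b\in\{0,1\}.
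\]
Switches are presented in a fixed order. Each switch has four \emph{candidate} edges, and a candidate
is present for exactly one value of its bit. Different switches, even from different phases, have no
common candidate. So the graph is simple and bipartite, and each pair in $Q_p$ yields a $k$-regular
graph between two sets of $K$ copies. In phase $P+1$, each pair in $Q_{P+1}$ receives a fixed simple
$k$-regular bipartite graph between its two sets of copies.

There are $4KN=8PkN$ vertices in all. We call a switch exposed if its pair is exposed, and we put
$\Lambda=kKN$.

\subsection{Analysis of the Instances}

\begin{lemma}\label{lem:exposed}
Every $k$-matching $F$ of the input with $|F|\ge(\frac12+\delta)\OPT$ contains, for some $p\in[P]$,
edges from at least $\tau=\delta\Lambda/(8P)$ exposed switches of phase $p$.
\end{lemma}

\begin{proof}
The sets $Q_J(x,y)$ for $(x,y)\in\calB$, together with $Q_{P+1}$, form a matching of size
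$\nu N+2(1-\nu)N$ in the base graph. Each of its pairs carries a $k$-regular bipartite graph with $kK$
edges. Hence $\OPT\ge(2-\nu)\Lambda$.

Let $U$ consist of the free vertices, and of the left and right vertices $v$ with
$v_q\in\partial_{J_q}$ for some $q$. Then $|U|\le(2-2\nu+2P\gamma)N$, and $U$ meets every pair in
$Q_{P+1}$. We claim that $U$ also meets every pair $(v,v')\in Q_p$, $p\le P$, that is not exposed.

Let $(x,y,j)$ be the witness of the pair. We may assume $v_q,v'_q\notin\partial_{J_q}$ for all $q$. For
$q<p$ we have $j_q=J_q$, so $\chi_{J_q}(v_q)=x_q$ and $\chi_{J_q}(v'_q)=y_q$. For $q\ge p$ we have
$j_q\ne J_q$, so $\chi_{J_q}(v_q)=\chi_{J_q}(v'_q)$ by Lemma~\ref{lem:labels}(c). Thus
$\chi_J(v)=x_{<p}\circ\zeta$ and $\chi_J(v')=y_{<p}\circ\zeta$ for a common $\zeta$. Since the
blueprint is proper, $v$ or $v'$ is free. This proves the claim.

At most $kK|U|\le(2-2\nu+\delta/4)\Lambda$ edges of $F$ touch a copy of a vertex of $U$, and all its
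other edges lie in exposed switches. By \eqref{eq:value}, the number of those is at least
\[
 \Bigl(\frac12+\delta\Bigr)(2-\nu)\Lambda-\Bigl(2-2\nu+\frac\delta4\Bigr)\Lambda
 \ \ge\ \frac\delta2(2-\nu)\Lambda-\frac\delta4\Lambda\ \ge\ \frac\delta4\Lambda .
\]
Each switch has two edges, and there are $P$ phases with switches.
\end{proof}

\begin{lemma}\label{lem:info}
Fix a deterministic single-pass algorithm with $S$ bits of memory, and fix $p\in[P]$. Let $\calE_p$ be
the event that its output contains candidates from at least $\tau$ exposed switches of phase $p$, and
that all those candidates are present in the input. Then $\Pr[\calE_p]\le(PS/t+1)/\tau$.
\end{lemma}

\begin{proof}
Condition throughout on $J_{<p}$ and on the bits of the earlier phases. This fixes the switches of
phase $p$. Let $\xi=(\xi_1,\xi_2,\dots)$ be their bits, and let $R$ be the memory state after phase
$p$. Then $R$ is a function of $\xi$, and $(\xi,R)$ is independent of $J$. Let $T=T(J)$ be the set of
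exposed switches of this phase.

Put $I_\ell=I(\xi_\ell;R\mid\xi_{<\ell})$. By the chain rule, $\sum_\ell I_\ell=I(\xi;R)\le S$. The bits
are independent and uniform, and conditioning does not increase entropy, so for any fixed set $T$,
\[
 I(\xi_T;R)=\sum_{\ell\in T}\bigl(1-H(\xi_\ell\mid R,\xi_{T\cap[\ell-1]})\bigr)
 \le\sum_{\ell\in T}\bigl(1-H(\xi_\ell\mid R,\xi_{<\ell})\bigr)=\sum_{\ell\in T}I_\ell .
\]
Each switch lies in $T(J)$ with probability at most $P/t$. Averaging over $J$ gives
$I(\xi_T;R\mid J)\le PS/t$.

Let $\xi'$ denote the bits of the later phases. Given $J$, they are independent of $(\xi,R)$, and the
output is a function of $(J,\xi',R)$. Let $\mu$ be the law of $(J,\xi',R,\xi_T)$, and let $\mu'$ be the
law obtained by replacing $\xi_T$ with fresh uniform bits. Their Kullback--Leibler divergence is
$D(\mu\|\mu')=I(\xi_T;R\mid J)$. The event $\calE_p$ is determined by this tuple, and
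$\mu'(\calE_p)\le2^{-\tau}$, because it requires at least $\tau$ fresh bits to take prescribed values.
The data processing inequality, applied to the indicator of $\calE_p$, gives
\[
 \frac{PS}{t}\ \ge\ D(\mu\|\mu')\ \ge\ \mu(\calE_p)\log\frac1{\mu'(\calE_p)}-1
 \ \ge\ \mu(\calE_p)\,\tau-1 .
\]
The bound holds under every conditioning, and hence on average.
\end{proof}

Our lower bound allows the algorithm to return any $k$-matching, without splitting it into matchings.

\begin{theorem}\label{thm:lower}
For every $\delta\in(0,\frac12)$ there are $\kappa>0$ and $r_0$ such that the following holds for all
$n$ and $k\ge1$. Suppose a randomized single-pass algorithm uses $S$ bits and, on each unweighted
bipartite input with $n$ vertices, returns with probability at least $\delta$ a $k$-matching of size at
least $(\frac12+\delta)\OPT$.
\begin{enumerate}
\item[(i)] If the inputs are simple graphs and $r=n/k\ge r_0$, then
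$S\ge nk\cdot r^{\kappa/\log\log r}$.
\item[(ii)] If the inputs are multigraphs with $O(\log(nk))$-bit edge identifiers and $n\ge r_0$, then
$S\ge nk\cdot n^{\kappa/\log\log n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take the largest $d$ with $8P(Cd)^{dP}\le r$, so that $d=\Theta(\log r/\log\log r)$. Pad the
instance with isolated vertices to reach $n$ vertices. Increasing $d$ by one multiplies $N$ by
$O(d^P)$, so $N=\Omega(r/d^P)$ and $\Lambda=2Pk^2N=\Omega(nk/d^P)$.

Fix the coins of the algorithm so that it succeeds with probability at least $\delta$ on our
distribution. By Lemma~\ref{lem:exposed}, success implies one of $\calE_1,\dots,\calE_P$. By
Lemma~\ref{lem:info}, $\delta\le P(PS/t+1)/\tau$. For large $r_0$ we have $\delta\tau\ge2P$, and so
\[
 S\ \ge\ \frac{\delta\tau t}{2P^2}\ =\ \Omega(\Lambda t)\ =\ nk\cdot\frac{2^{\Omega(d)}}{O(d^P)}
 \ \ge\ nk\cdot r^{\kappa/\log\log r}
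\]
for a suitable $\kappa>0$.

For (ii), use $K=1$ copy of each base vertex, and replace each pair $(v,v')\in Q_p$ by $k$ parallel
edges. For $p\le P$, each of these edges is a switch, with identifier $(p,v,v',i,\xi)$, where $i\in[k]$
and $\xi$ is its random bit. The candidates of the switch are its two possible identifiers. The proofs
of Lemmas~\ref{lem:exposed} and~\ref{lem:info} apply with $\Lambda=kN$. Taking the largest $d$ with
$4(Cd)^{dP}\le n$, the same calculation gives the claim.
\end{proof}

If $k\le n/2^{(\log\log n)^2}$, then $\log r/\log\log r=\omega(\log\log n)$, so
$r^{\kappa/\log\log r}$ exceeds every fixed power of $\log n$. Theorems~\ref{thm:alg}
and~\ref{thm:lower} therefore give the following.

\begin{corollary}
The supremum of the constant ratios achievable for \kdm{} by single-pass semi-streaming algorithms is
$\frac12$. This holds for simple graphs whenever $k\le n/2^{(\log\log n)^2}$, and for multigraphs with
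edge identifiers whenever $k\le\mathrm{poly}(n)$. It holds with or without weights, and with or
without randomization.
\end{corollary}

\section{Conclusions and Future Work}

In one pass, \kdm{} has the same approximation threshold as ordinary matching. A constant factor more
stacks than colors is enough to approach it, with memory proportional to the largest possible solution.

For simple graphs, our results leave open a narrow range of $k$ just below $n/\polylog n$, in which
the factor $(n/k)^{\kappa/\log\log(n/k)}$ is only polylogarithmic in $n$. A version of
Lemma~\ref{lem:labels} with $t=|X|^{\Omega(1)}$ would close it. We have not implemented
Algorithm~\ref{alg:main}, and it would be useful to compare it with the earlier algorithms on the
benchmarks of~\cite{FSPHK}.

\end{document}
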